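\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}
\title{The Complexity of Joint Access Point Selection and Power Allocation: Hardness of Equilibria and an Optimal Distributed Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an uplink multi-carrier network in which every user chooses one Access Point (AP) and spreads its power over the channels of that AP. Hong, Garcia and Barrera showed that the resulting game has a pure equilibrium and gave distributed algorithms that converge to one. They did not bound the time this takes, and they left the efficiency of the outcome open. This paper answers both questions in the worst case.

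We first prove that finding an equilibrium is PLS-complete, already with two APs. With one AP the problem is convex and solvable in polynomial time. Thus no algorithm, distributed or centralized, reaches an equilibrium in polynomial time unless all of polynomial local search is tractable. We then show that the difficulty disappears when users ignore relative improvements below $\epsilon$: every sequence of the remaining best replies stops after polynomially many steps. Finally, we give a distributed algorithm that reaches such an approximate equilibrium, in time polynomial in the input size and $1/\epsilon$, with an expected sum capacity of at least $1-1/e-\epsilon$ times the optimum. Exact equilibria guarantee only $1/2$, and improving on $1-1/e$ is NP-hard.
\end{abstract}

\section{Introduction}
\subsection{Motivation and Related Work}

When several APs serve one area on disjoint bands, a cognitive user (CU) has two decisions to make. It must pick a band, and it must share that band with the other CUs who picked it. Hong, Garcia and Barrera \cite{hgb} modeled the two decisions as one game; see also \cite{hgbw}. They proved that a pure Nash equilibrium, called a joint equilibrium profile (JEP), always exists. They also showed that their Joint Access point Selection and Power Allocation (JASPA) algorithm converges to a JEP with probability one. In their simulations convergence is quick and the throughput is close to the optimum. Their proofs give no polynomial bound on the convergence time, and they list the quantification and improvement of efficiency as future work. It has therefore remained unclear whether the goal of that work, an efficient distributed method with a good outcome, can be met on every network.

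The case of one AP is well understood. Its equilibria maximize a concave function, and iterative water-filling converges to them \cite{yu}. Generically they are unique and few channels are shared \cite{mert}. For several APs, price of anarchy bounds are known in a different cellular model \cite{singh}, and downlink max-min association is NP-hard \cite{sun}. Submodularity of water-filling has been used to get a factor $2$ for online downlink association \cite{ttv}. These hardness and approximation results concern optimization. They say nothing about the cost of finding an equilibrium, which may be much easier than finding an optimum.

The natural class for that question is PLS, the class of polynomial local search problems \cite{jpy}. Pure equilibria of congestion games are PLS-complete \cite{fpt}, and so are their approximate equilibria \cite{sv}. Those reductions let a player occupy a prescribed set of resources with freely designed costs. Here the costs are fixed by Shannon's formula, and a CU re-optimizes its powers. Water-filling tends to hand a contested channel to one CU, who then does not feel its competitor at all. The usual encoding of a cut, in which both ends of an edge feel the edge, is thus unavailable. The game also resembles selfish load balancing, where some models admit polynomial algorithms for exact equilibria \cite{glmm}. To our knowledge, neither a polynomial algorithm nor a hardness result for the JEP was known.

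\subsection{Contributions and Organization of This Work}

Our main result is that finding a JEP is PLS-complete with two APs (Theorem~\ref{thmPLS}). The reduction stores two candidate solutions and lets one CU select between them. This two-copy architecture goes back to \cite{krentel,sy}. What is new is its realization by water-filling. CUs of very low power compute a better solution and write it into the unselected copy. They also steer much stronger CUs, placed at near-ties, out of the way of the writing.

We then determine what can be achieved in polynomial time. Best replies that improve the mover's rate by a factor $1+\epsilon$ converge in polynomially many steps, in any order (Theorem~\ref{thmConv}). A variant of JASPA that starts with empty memories reaches an approximate JEP with a $1-1/e-\epsilon$ fraction of the optimal sum capacity (Theorem~\ref{thmAlg}). Its first stage adapts the continuous greedy and tabular greedy methods \cite{ccpv,sgk}. The constant is optimal (Theorem~\ref{thmNP}), which we deduce from \cite{klmm}. So neither relaxation in Theorem~\ref{thmAlg} can be removed: the equilibrium cannot be made exact, and the fraction cannot be raised.

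Section~\ref{secModel} describes the game. Section~\ref{secPLS} proves PLS-completeness. Section~\ref{secAlg} presents and analyzes the algorithm, and Section~\ref{secOpt} shows that its throughput guarantee is optimal. Section~\ref{secConc} concludes.

\section{Problem Formulation}\label{secModel}
\subsection{Considered Network and System Model}

We use the model of \cite{hgb}. There are $N$ CUs, $W$ APs and $K$ channels. The channels are partitioned into sets $\mathcal K_1,\dots,\mathcal K_W$, one for each AP. Channel $k$ has noise power $n(k)>0$. CU $i$ has power gain $g_i(k)\ge0$ on channel $k$, and a power budget $\bar p_i>0$. All these numbers are rationals written in binary.

A \emph{strategy} of CU $i$ consists of an AP $\mathbf a(i)$ and powers $p_i(k)\ge 0$ that vanish outside $\mathcal K_{\mathbf a(i)}$ and sum to at most $\bar p_i$. The vector $\mathbf a$ is the \emph{association profile}. The \emph{level} of channel $k$, and the noise plus interference that CU $i$ sees on it, are
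\[
\ell(k)=n(k)+\sum_j g_j(k)p_j(k),\qquad J_i(k)=\ell(k)-g_i(k)p_i(k).
\]
With single-user receivers, the rate of CU $i$ is
\begin{equation}\label{eqRate}
R_i=\sum_k\log\Big(1+\frac{g_i(k)p_i(k)}{J_i(k)}\Big).
\end{equation}
Logarithms are natural, and we omit the common factor $1/K$.

\subsection{The Game and Its Potential Function}

Let $R_i^*$ be the largest rate that CU $i$ can get by changing its own strategy. Within a given AP its best powers are given by water-filling.

\begin{definition}
A strategy profile is a \emph{JEP} if $R_i^*=R_i$ for all $i$. It is an \emph{$\epsilon$-JEP} if $R_i^*\le(1+\epsilon)R_i$ for all $i$.
\end{definition}

The potential function of \cite{hgb} is
\begin{equation}\label{eqPot}
P=\sum_k\log\frac{\ell(k)}{n(k)}.
\end{equation}
When one CU changes its strategy, $P$ changes by exactly as much as the rate of that CU. The value $P$ is also the sum capacity of the network at the given powers. It is attained by successive cancellation, or by single-user receivers if each channel is subdivided in proportion to the received powers \cite{cover}. Its maximum $P^*$ over all profiles is the optimal throughput used as the benchmark in \cite{hgb}. Note that $P^*\le\sum_k\log(1+\sum_i g_i(k)\bar p_i/n(k))$ is polynomial in the input size.

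\section{The Complexity of the JEP}\label{secPLS}

\begin{theorem}\label{thmPLS}
Finding a JEP is PLS-complete. It is PLS-hard even if $W=2$, all power budgets equal $1$, and only the association profile of a JEP is requested.
\end{theorem}

Appendix~\ref{appMember} proves membership in PLS, and shows that the case $W=1$ takes polynomial time. This section proves hardness.

\subsection{The Local Search Problem}

In Local Max-Cut we are given a graph with positive integer edge weights. We must find a vertex set $S$ whose cut weight $\cut(S)$ cannot be increased by moving a single vertex. This problem is PLS-complete \cite{sy}.

Replace each edge by two opposite arcs of the same weight. Let $\mathcal A$ be the set of arcs, $c_\alpha$ the weight of arc $\alpha$, and $c(X)$ the total weight of $X\subseteq\mathcal A$. Put $C=c(\mathcal A)\ge2$ and $D=|\mathcal A|+1$. Two arcs \emph{conflict} if the head of one is the tail of the other.

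For $X\subseteq \mathcal A$, let $S(X)$ be the set of tails of its arcs. Obtain $S'$ from $S(X)$ by moving the first vertex whose move increases the cut, and put $S'=S(X)$ if there is none. Let $\nxt(X)$ be the set of all arcs that leave $S'$. It is conflict-free and has weight $\cut(S')$. If $X$ is conflict-free, then all its arcs leave $S(X)$, so $c(X)\le\cut(S(X))$. Hence
\begin{equation}\label{eqNext}
X\text{ conflict-free and }S(X)\text{ not locally optimal}\ \Longrightarrow\ c(\nxt(X))\ge c(X)+1.
\end{equation}

The map $\nxt$ is computable in polynomial time. By De Morgan's laws we can therefore build a polynomial-size circuit for it that has only two-input AND and OR gates, and whose inputs are the literals $[\alpha\in X]$ and $[\alpha\notin X]$. Number the gates $1,\dots,G$ in topological order. Let $m(\alpha)$ be the gate that outputs $[\alpha\in\nxt(X)]$. Put $\theta_m=2$ if gate $m$ is an AND, and $\theta_m=1$ if it is an OR.

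\subsection{The Network}

There are two APs. For $s\in\{1,2\}$ we write $\bar s$ for the other index. Every budget is $1$, and every gain not mentioned below is $0$.

\emph{Strong CUs.} A strong CU owns one \emph{port} at each AP. A port of \emph{height} $H$ is a set of $d$ channels on each of which the owner has gain $d(H-1)$. With unit noise and no interference, the owner raises these channels to level $H$ and gets rate $d\log H$. This rate will be the same at the two ports of each strong CU. A port is \emph{occupied} if its owner is associated with the AP of the port, and \emph{vacant} otherwise. One channel of each port is designated as its \emph{spare} channel. There are three kinds of strong CUs.

\begin{itemize}
\item One \emph{selector}. Its port $E_s$ at AP $s$ has height $4$ and $D$ channels: the spare channel, and a channel $A_{s,\alpha}$ for each arc $\alpha$.
\item A \emph{register} $(s,\alpha)$ for each $s$ and each arc $\alpha$. It has an \emph{in-port} at AP $s$ and an \emph{out-port} at AP $\bar s$, each with height $8$ and $D$ channels. One non-spare channel of the out-port is called $B_{s,\alpha}$.
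\item A \emph{gate} $(s,m)$ for each $s$ and each $m\le G$. It has an \emph{input port} at AP 1 with height $2$ and four channels, and an \emph{output port} at AP 2 with height $16$ and one channel.
\end{itemize}
For each $s$ and each pair of conflicting arcs $\alpha,\beta$, the in-ports of $(s,\alpha)$ and $(s,\beta)$ share one non-spare channel, which belongs to no third port. Apart from this, all ports are disjoint.

\emph{Scales.} The number $N$ of CUs will not depend on the gains, so we may put
\begin{equation}\label{eqScales}
\delta=\frac{1}{1000\,C^2},\qquad \gamma_m=\frac{\delta}{(1000N)^{m}},\qquad t=\gamma_{G+2}.
\end{equation}
The noise is $1$ on every channel, with two exceptions. It is $1+\frac{8}{15}(\theta_m-\frac12)\gamma_m$ on the output port of gate $(s,m)$. It is $1+\gamma_{G+1}/2$ on the spare channel of every in-port.

\emph{Weak CUs.} These are wires and tokens. A \emph{wire} of weight $\gamma$ has gain $\gamma$ on a \emph{destination} channel, and gain $1.3\gamma$ on the spare channel of a \emph{source} port. Some wires also have gain $1.7\gamma$ on a \emph{parking} channel. For each $s$, \emph{circuit $s$} consists of the gates $(s,m)$ and the following wires.

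\begin{itemize}
\item For each of the two inputs of gate $m$, a wire of weight $\gamma_m$. Its destination is the spare channel of the input port of $(s,m)$. If that input is gate $m'$, the source is the output port of $(s,m')$. If it is the literal $[\alpha\in X]$ or $[\alpha\notin X]$, the source is respectively the in-port or the out-port of register $(s,\alpha)$. In the case of a literal, the wire also has the spare channel of $E_s$ as its parking channel.
\item For each arc $\alpha$, a \emph{driver}. This is a wire of weight $\gamma_{G+1}$ whose source is the output port of $(s,m(\alpha))$. Its destination is the spare channel of the out-port of register $(\bar s,\alpha)$.
\item For each arc $\alpha$, a \emph{tie-breaker}. This is a wire of weight $t$ with the same source as the driver, and with destination $A_{\bar s,\alpha}$.
\end{itemize}
Finally, for each $s$ and $\alpha$ there is a \emph{token} $(s,\alpha)$. It has gain $\delta c_\alpha(1+t/2)$ on $A_{s,\alpha}$ and gain $\delta c_\alpha$ on $B_{s,\alpha}$. These two channels belong to different APs.

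The network can be written down in polynomial time. An association profile encodes two sets of arcs,
\[
X_s=\{\alpha:\ \text{register }(s,\alpha)\text{ is associated with AP }s\},\qquad s=1,2.
\]
Informally, the selector sits at the AP whose set is heavier, because the tokens charge it for every missing arc. While it sits at AP $s$, circuit $s$ copies $\nxt(X_s)$ into $X_{\bar s}$.

\subsection{Behavior of the CUs in a JEP}

The \emph{weak load} of a port is the power received from weak CUs on its channels, plus the noise in excess of $1$ on those channels. All wires together contribute at most $1.7N\gamma_1=0.0017\delta$. All tokens together contribute at most $2\delta C(1+t/2)$. Hence every weak load is at most $0.002$. The \emph{loss} of a port is $d\log H$ minus the best rate that its owner can get on it, given the strategies of the other CUs. In a JEP, every strong CU occupies a port whose loss is no larger than that of its other port.

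The next three propositions are proved in Appendix~\ref{appProps}.

\begin{proposition}\label{propStrong}
Let a port with $d$ channels and height $H$ have weak load $y$, and suppose that no strong CU other than its owner transmits on it. Then its loss differs from $(1-1/H)y$ by at most $y^2/2$. If the owner water-fills on it, each of its channels has level $H+y/d$.
\end{proposition}

\begin{proposition}\label{propConflict}
In every JEP, $X_1$ and $X_2$ are conflict-free. Moreover, on a channel where a weak CU has positive gain, it sees a noise plus interference within $0.002$ of the height of the port if that port is occupied, and within $0.002$ of $1$ if it is vacant.
\end{proposition}

\begin{proposition}\label{propWire}
In every JEP, each wire puts all its power on a single channel. This is its parking channel, if it has one and that channel lies in a vacant port. Failing that, it is the spare channel of its source, if the source is vacant. In the remaining case it is its destination.
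\end{proposition}

\subsection{Proof of Hardness}

\begin{IEEEproof}[Proof of Theorem~\ref{thmPLS}]
Fix a JEP, and let $s$ be the AP of the selector. Then $E_s$ is occupied and $E_{\bar s}$ is vacant. Put $X=X_s$ and $Y=\nxt(X)$. We show that $S(X)$ is a locally optimal cut. This suffices, because $S(X)$ is determined by the association profile.

\textbf{Step 1) Circuit $s$ computes correctly.} We claim that the output port of $(s,m)$ is occupied exactly when gate $m$ has value $1$ on input $X$. We use induction on $m$.

The source of each of the two wires into $(s,m)$ is occupied exactly when the corresponding input is true. For a literal this is the definition of $X_s$, and for a gate it is the induction hypothesis. No wire of circuit $s$ is parked, since $E_s$ is occupied. By Proposition~\ref{propWire}, the input port has weak load $j\gamma_m$, where $j\in\{0,1,2\}$ is the number of true inputs. By Proposition~\ref{propStrong}, its loss is within $0.01\gamma_m$ of $j\gamma_m/2$.

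The wires that can use the output port have weight at most $\gamma_{m+1}$. They add at most $1.3N\gamma_{m+1}=0.0013\gamma_m$ to its excess noise. The loss of the output port is therefore within $0.01\gamma_m$ of
\[
\tfrac{15}{16}\cdot\tfrac{8}{15}\big(\theta_m-\tfrac12\big)\gamma_m=\big(\theta_m-\tfrac12\big)\gamma_m/2 .
\]
So the gate strictly prefers its output port if $j\ge\theta_m$, and strictly prefers its input port otherwise. This proves the claim. In particular, the driver and the tie-breaker of arc $\alpha$ in circuit $s$ are at their destinations exactly when $\alpha\in Y$.

\textbf{Step 2) The tokens $(\bar s,\alpha)$.} A token has one usable channel at each AP. It therefore transmits at full power on a channel with the larger signal to interference plus noise ratio (SINR).

The port $E_{\bar s}$ is vacant, so the only other CU that can transmit on $A_{\bar s,\alpha}$ is the tie-breaker. The SINR of the token on this channel is
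\[
\delta c_\alpha\frac{1+t/2}{1+t}<\delta c_\alpha\quad\text{if }\alpha\in Y,\qquad\qquad
\delta c_\alpha(1+t/2)>\delta c_\alpha\quad\text{if }\alpha\notin Y .
\]
If $\alpha\in X_{\bar s}$, the out-port of register $(\bar s,\alpha)$ is vacant, and the SINR on $B_{\bar s,\alpha}$ is exactly $\delta c_\alpha$. Otherwise that SINR is below $\delta c_\alpha/7$, by Proposition~\ref{propConflict}. Hence
\begin{equation}\label{eqToken}
\text{token }(\bar s,\alpha)\text{ uses }B_{\bar s,\alpha}\iff \alpha\in Y\cap X_{\bar s}.
\end{equation}

\textbf{Step 3) We have $X_{\bar s}=Y$.} Write $\gamma=\gamma_{G+1}$. The wires whose source is a port of a register $(\bar s,\alpha)$ are all parked on $E_{\bar s}$. So the in-port of that register has weak load exactly $\gamma/2$. Its out-port carries at most the driver and the token.

Suppose that $\alpha\in X_{\bar s}\setminus Y$. The driver is absent from the out-port by Step 1, and the token is absent by \eqref{eqToken}. The out-port then has loss $0$, while the occupied in-port has positive loss. The register would move, which is impossible in a JEP. Thus $X_{\bar s}\subseteq Y$.

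Now suppose that $\alpha\in Y\setminus X_{\bar s}$. Since $Y$ is conflict-free and contains $X_{\bar s}$, no other strong CU transmits on the in-port of $(\bar s,\alpha)$. That port has loss at most $\frac7{16}\gamma+\gamma^2/8$. The occupied out-port carries the driver and, by \eqref{eqToken}, not the token. It has loss at least $\frac78\gamma-\gamma^2/2$, which is larger. Again the register would move. Hence $X_{\bar s}=Y$.

\textbf{Step 4) The selector.} Let $y_s$ and $y_{\bar s}$ be the weak loads of $E_s$ and $E_{\bar s}$. By \eqref{eqToken} and Step 3, the tokens on $E_{\bar s}$ are those with $\alpha\notin Y$. Thus
\[
y_{\bar s}\le\delta(1+t/2)\big(C-c(Y)\big)+0.0017\delta .
\]
If $\alpha\notin X$, then both channels of token $(s,\alpha)$ lie in occupied ports. Its SINR is at least $\delta c_\alpha/4.002$ on $A_{s,\alpha}$ and at most $\delta c_\alpha/7.998$ on $B_{s,\alpha}$. It therefore uses $A_{s,\alpha}$, and
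\[
y_s\ge\delta\big(C-c(X)\big).
\]

Assume that $S(X)$ is not locally optimal. Proposition~\ref{propConflict} and \eqref{eqNext} give $c(Y)\ge c(X)+1$. Since $tC\le10^{-6}$, we get $y_s-y_{\bar s}\ge0.99\delta$. Both loads are at most $1.01\,\delta C$, so $(y_s^2+y_{\bar s}^2)/2\le0.002\delta$ by \eqref{eqScales}. By Proposition~\ref{propStrong}, the loss of $E_s$ exceeds that of $E_{\bar s}$ by at least
\[
\tfrac34\cdot0.99\,\delta-0.002\,\delta>0 .
\]
The selector would move to AP $\bar s$. This contradiction shows that $S(X)$ is locally optimal.
\end{IEEEproof}

The theorem places no restriction on the information available to an algorithm. It has the following consequence for JASPA and for any other update rule.

\begin{corollary}
Suppose an iterative algorithm, possibly randomized, has iterations that take polynomial time. Suppose that on every network with two APs it visits the association profile of a JEP within a polynomial expected number of iterations. Then every problem in PLS can be solved in expected polynomial time.
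\end{corollary}

\begin{IEEEproof}
Run the algorithm on the network above. After each iteration, test $S(X_1)$ and $S(X_2)$ for local optimality, and stop when a test succeeds.
\end{IEEEproof}

\section{The Proposed Algorithm}\label{secAlg}

\subsection{The Efficiency of a JEP}

It is convenient to regard $P$ as a function of a collection of strategies. For a strategy $x$ of CU $i$, put $r_x(k)=g_i(k)p_i(k)/n(k)$. For a multiset $Z$ of strategies, which may contain several strategies of one CU, define
\[
F(Z)=\sum_k\log\Big(1+\sum_{x\in Z}r_x(k)\Big),\qquad F(x\mid Z)=F(Z+x)-F(Z).
\]
If $Z$ is a profile, then $F(Z)=P$. The quantity $F(x\mid Z)$ is the rate of $x$ when $Z$ acts as interference. It is nonnegative and does not increase as $Z$ grows. Consequently
\begin{equation}\label{eqSub}
F(Z+Z')-F(Z)\le\sum_{x\in Z'}F(x\mid Z).
\end{equation}
Fix an optimal profile $x_1^*,\dots,x_N^*$. By \eqref{eqSub} and the monotonicity of $F$, every multiset $Z$ satisfies
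\begin{equation}\label{eqOpt}
\sum_iF(x_i^*\mid Z)\ge P^*-F(Z).
\end{equation}

\begin{remark}\label{remPoA}
Every JEP has $P\ge P^*/2$, by the argument of Vetta \cite{vetta}. Indeed, let $Z$ be a JEP. Adding its strategies one at a time shows that $P\ge\sum_iR_i$. Also $R_i\ge F(x_i^*\mid Z)$, so \eqref{eqOpt} gives $P\ge P^*-P$.

The factor $1/2$ is tight. Take two CUs and two single-channel APs, with unit noise and unit budgets. Give CU $i$ gain $\Gamma$ to AP $i$ and gain $\Gamma^2$ to the other AP. Placing CU $i$ at AP $i$ is a JEP, since $\Gamma^2/(1+\Gamma)<\Gamma$. It has $P=2\log(1+\Gamma)$, whereas $P^*\ge2\log(1+\Gamma^2)$.
\end{remark}

Thus a JEP is hard to find, and finding one may still lose half of the throughput. The following algorithm addresses both problems.

\subsection{The Memory-Filling JASPA Algorithm}

In JASPA a CU stores its last $M$ best replies and samples its next AP from them. We keep the memory and the sampling. However, the memories start empty, each entry includes a power vector, and the sampling is done once, when the memories are full. We call the result Memory-Filling JASPA (MF-JASPA).

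Fix $\epsilon\in(0,1]$ and put
\[
M=\Big\lceil\frac2\epsilon\Big\rceil,\qquad \eta=\frac{\epsilon}{12N},\qquad T=\Big\lceil\frac{1}{2\eta^2}\log\frac{8KNM}{\epsilon}\Big\rceil .
\]
Let $u_i\le P^*$ be the best rate of CU $i$ in the absence of interference. At any time, let $\mathbf Z$ be the random multiset that contains each entry stored so far, independently with probability $1/M$.

\begin{enumerate}
\item \textbf{Initialization}: All memories are empty.
\item \textbf{Fill the Memories}: In each of $M$ rounds the CUs take one turn each. In the turn of CU $i$, every AP draws $T$ independent samples of the levels that $\mathbf Z$ would produce on its channels, and broadcasts them. CU $i$ finds a strategy that maximizes its average rate against these samples, to within $\eta u_i$. It stores this strategy and reports the resulting received powers to the chosen AP.
\item \textbf{Sample}: Each CU adopts one of its $M$ entries, chosen uniformly and independently.
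\item \textbf{Settle}: While some CU has $R_i^*>(1+\epsilon)R_i$, any one such CU switches to a best reply.
\end{enumerate}

\begin{remark}
The samples in Step 2 are simulated by the APs, and the earlier entries of CU $i$ itself count as interference in them. A CU needs only its own gains and the broadcasts of the APs. Its computation is one concave maximization over a simplex for each AP. Apart from arranging the turns, the APs exchange no information.
\end{remark}

\subsection{Proof of Convergence}

Step 4 is not covered by the usual potential argument. The rate of a CU can be exponentially small, so a large relative improvement may barely change $P$. We show instead that such moves cannot follow each other for long.

\begin{theorem}\label{thmConv}
From any initial profile, and for any order of moves, Step 4 reaches an $\epsilon$-JEP after at most $N+16N^2P^*/\epsilon^2$ moves.
\end{theorem}

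\begin{IEEEproof}
Put $\tau=\epsilon/(4N)$. Call a move \emph{large} if the new rate of the mover exceeds $\tau$, and \emph{small} otherwise. A large move raises $P$ by more than $\epsilon\tau/(1+\epsilon)\ge\epsilon^2/(8N)$. Since $P$ never decreases, there are at most $8NP^*/\epsilon^2$ large moves. It remains to show that at most $N$ small moves can occur consecutively.

If a CU $j$ has rate at most $\tau$, then \eqref{eqRate} gives
\begin{equation}\label{eqLevel}
1\le\ell(k)/J_j(k)\le e^\tau\quad\text{for every channel }k .
\end{equation}
This holds both before and after a small move of $j$, and the move does not change $J_j$. So a small move multiplies each level by a factor in $[e^{-\tau},e^{\tau}]$.

Suppose that $N+1$ consecutive moves are small. Then some CU $i$ moves twice, with at most $N-1$ moves in between, all made by other CUs. Compare the profile just after its first move with the profile just before its second move, and mark the latter by primes. Inequality \eqref{eqLevel} holds for $i$ in both profiles. Therefore $J_i'(k)/J_i(k)\in[e^{-N\tau},e^{N\tau}]$ for all $k$.

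For $\lambda\ge1$ we have $\log(1+\lambda z)\le\lambda\log(1+z)$. So the rate of every strategy of $i$ changes by a factor of at most $e^{N\tau}$ between the two profiles. In the first profile $R_i=R_i^*$. Hence
\[
R_i^{*\prime}\le e^{N\tau}R_i^*=e^{N\tau}R_i\le e^{2N\tau}R_i'=e^{\epsilon/2}R_i'\le(1+\epsilon)R_i' .
\]
The second move is then not allowed, which is a contradiction.
\end{IEEEproof}

Theorem~\ref{thmConv} separates this game from general congestion games, where approximate equilibria are as hard as exact ones \cite{sv}.

\subsection{The Throughput Guarantee}

\begin{theorem}\label{thmAlg}
MF-JASPA runs in time polynomial in the input size and $1/\epsilon$. It returns an $\epsilon$-JEP with $\E[P]\ge(1-1/e-\epsilon)P^*$.
\end{theorem}

\begin{IEEEproof}
The running time and the equilibrium property follow from Theorem~\ref{thmConv}. Step 4 does not decrease $P$, so it suffices to bound $P$ after Step 3.

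\emph{Accuracy of the samples.} We use the Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart}. It states that the empirical distribution function of $T$ independent samples is uniformly within $\eta$ of the true one, except with probability $2e^{-2T\eta^2}$. By a union bound, with probability at least $1-\epsilon/4$ this holds for the level of every channel in every turn. Assume that it does.

The function $y\mapsto\log(1+r/(1+y))$ decreases from $\log(1+r)$ to $0$ on $[0,\infty)$. By integration by parts, its empirical and true means differ by at most $\eta\log(1+r)$. Summing over the channels shows that, for every strategy $x$ of CU $i$, the average rate against the samples is within $\eta u_i$ of $\E F(x\mid\mathbf Z)$. Thus the entry $x$ stored by CU $i$ satisfies
\begin{equation}\label{eqEntry}
\E F(x\mid\mathbf Z)\ge\E F(x_i^*\mid\mathbf Z)-3\eta P^* .
\end{equation}
Here and in the next paragraph, expectations are over $\mathbf Z$, with the stored entries fixed.

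\emph{Progress in one round.} Let $\mathbf Z_m$ be the random multiset at the end of round $m$, and put $V_m=\E F(\mathbf Z_m)$, so that $V_0=0$. Storing $x$ raises $\E F(\mathbf Z)$ by exactly $\E F(x\mid\mathbf Z)/M$. During round $m$ we have $\E F(x_i^*\mid\mathbf Z)\ge\E F(x_i^*\mid\mathbf Z_m)$, because later entries only add interference. Sum \eqref{eqEntry} over the round and apply \eqref{eqOpt}. This gives
\[
V_m-V_{m-1}\ge\frac{P'-V_m}{M},\qquad P'=\Big(1-\frac\epsilon4\Big)P^* .
\]
Equivalently, $P'-V_m\le(P'-V_{m-1})/(1+1/M)$. Since $(1+1/M)^{M+1}\ge e$, we obtain
\[
V_M\ge\Big(1-\frac{1+1/M}{e}\Big)P'\ge\Big(1-\frac1e-\frac\epsilon5\Big)P' .
\]

\emph{Sampling.} Fix any multiset $Z$ of entries of the CUs other than $i$, and let $x_1,\dots,x_M$ be the entries of CU $i$. By \eqref{eqSub}, adding each $x_m$ independently with probability $1/M$ gives an expected value of at most
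\[
F(Z)+\frac1M\sum_m F(x_m\mid Z).
\]
This is exactly the expected value of adding one uniformly chosen entry. Making this replacement for one CU after another shows that Step 3 yields an expected potential of at least $V_M$.

Altogether, $\E[P]\ge(1-\epsilon/4)^2(1-1/e-\epsilon/5)P^*\ge(1-1/e-\epsilon)P^*$.
\end{IEEEproof}

\section{Optimality of the Throughput Guarantee}\label{secOpt}

In the coverage allocation problem there are $N$ items and $W$ agents. Agent $w$ has a finite universe $U_w$, and item $i$ covers a given subset $U_{i,w}\subseteq U_w$ if it is assigned to $w$. The goal is to assign each item to one agent so as to maximize the total number of covered elements. For every $\epsilon>0$, it is NP-hard to approximate this maximum within a factor $1-1/e+\epsilon$ \cite{klmm}; see also \cite{kpv}.

\begin{theorem}\label{thmNP}
For every $\epsilon>0$, it is NP-hard to find a profile with $P\ge(1-1/e+\epsilon)P^*$, whether or not the profile is required to be an approximate JEP.
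\end{theorem}

\begin{IEEEproof}
Let the items be the CUs and the agents be the APs, and let $\mathcal K_w$ be a copy of $U_w$. All noise powers and budgets are $1$. Put $g_i(k)=\Gamma$ for $k\in U_{i,w}$, and $g_i(k)=0$ otherwise. Here $\Gamma=(2NK)^q$ for a fixed integer $q$.

Consider an association that covers $z$ elements. Only covered channels can receive power, so every power allocation has $P\le z\log(1+N\Gamma)$. If each CU spreads its power evenly over the channels of its AP, then $P\ge z\log(\Gamma/K)$. The ratio of the second logarithm to the first is at least $(q-1)/(q+1)$. A profile with $P\ge\rho P^*$ therefore covers at least $\rho(q-1)/(q+1)$ times the maximum number of elements. Taking $q$ large in terms of $\epsilon$ proves the theorem.
\end{IEEEproof}

\section{Conclusion}\label{secConc}

We have determined the worst-case complexity of joint AP selection and power allocation. An exact equilibrium is PLS-complete as soon as there is a second AP, and it may deliver only half of the optimal sum capacity. An approximate equilibrium with a $1-1/e-\epsilon$ fraction of the optimum can be reached by a distributed algorithm in polynomial time. Exceeding $1-1/e$ is NP-hard.

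Several questions remain. Our reduction needs frequency-selective gains and many channels per AP, and we do not know the complexity of the exact JEP when each AP has a single channel. The reduction also relies on finely tuned gains, so exact convergence may still be fast under random fading, as the simulations of \cite{hgb} suggest. Finally, our throughput results concern the sum capacity. The best achievable ratio for the sum of the rates \eqref{eqRate}, on channels that cannot be subdivided, is not settled here.

\appendices
\section{Membership in PLS}\label{appMember}

Fix an association profile $\mathbf a$. Maximizing $P$ over the powers is the Eisenberg--Gale program of the following linear Fisher market. The buyers are the channels, each with one unit of money. Each CU $i$ is a divisible good, worth $g_i(k)\bar p_i$ to each channel $k\in\mathcal K_{\mathbf a(i)}$ and nothing to the others. For each $k$ there is one further good, worth $n(k)$ to channel $k$ alone. Goods that nobody values are discarded.

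An exact rational solution $\mathbf p(\mathbf a)$ can be computed in polynomial time \cite{dpsv}. At this solution no CU gains by changing only its powers. For $W=1$ it is thus a JEP.

For general $W$, let the feasible solutions of the local search problem be the association profiles. Give $\mathbf a$ the value $e^{P}$ at $(\mathbf a,\mathbf p(\mathbf a))$. This is a rational number of polynomial length, so the values can be scaled and rounded to integers without changing their order. Water-filling solutions and the numbers $e^{R_i}$ are also rational. We can therefore test in polynomial time whether $(\mathbf a,\mathbf p(\mathbf a))$ is a JEP.

If it is not, some CU gains by switching its AP. We declare the resulting association to be the neighbor of $\mathbf a$. The switch strictly increases $P$, and re-optimizing the powers does not decrease it. Hence every local optimum yields a JEP. \hfill$\blacksquare$

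\section{Proofs of Propositions \ref{propStrong}--\ref{propWire}}\label{appProps}

\begin{IEEEproof}[Proof of Proposition~\ref{propStrong}]
Let $y_k$ be the part of the weak load on channel $k$ of the port. The owner distributes a total received power of $d(H-1)$ over channels whose noise plus interference is $1+y_k$. Since $1+y_k\le H$, water-filling uses all of them and raises each to the level $H+y/d$. The loss is
\[
\sum_k\log(1+y_k)-d\log\Big(1+\frac{y}{dH}\Big).
\]
Now apply $z-z^2/2\le\log(1+z)\le z$ to both terms, and use $\sum_ky_k^2\le y^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{propConflict}]
Suppose that $\alpha,\beta\in X_s$ conflict, and let $k$ be the channel shared by their in-ports. Register $(s,\alpha)$ distributes a received power of $7D$ over $D$ channels, each with noise at least $1$. Its water level is thus at least $8$, and so $\ell(k)\ge8$. Channel $k$ has unit noise, and only these two registers have positive gain on it. So one of them, say $(s,\beta)$, contributes at least $3.5$ to its level.

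Register $(s,\alpha)$ then sees a noise plus interference of at least $2$ on channel $k$, and at least $1$ on its other channels. Rates do not increase with interference, so its rate is at most
\[
D\log(8+1/D)-\log2\le D\log8+\tfrac18-\log2<D\log8-\tfrac12 .
\]
By Proposition~\ref{propStrong}, its out-port has loss at most $0.002$. It would switch, which is a contradiction. Hence $X_s$ is conflict-free.

It follows that Proposition~\ref{propStrong} applies to every occupied port. A weak CU has positive gain only on channels that belong to exactly one port. If that port is occupied, the level of the channel lies in $[H,H+0.002]$. If it is vacant, the level lies in $[1,1.002]$. The weak CU's own contribution is at most $0.002$, and the second claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{propWire}]
Consider a wire $i$ of weight $\gamma$, and let $\rho(k)=g_i(k)/J_i(k)$. Let $H$ be the height of the port that contains its destination. By construction, its source has height at least $2H$. If it has a parking channel, then $H=2$ and the parking channel lies in a port of height $4$. By Proposition~\ref{propConflict}, the values of $\rho(k)/\gamma$ are as follows, up to a relative error of $0.3\%$.
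\begin{center}
\begin{tabular}{l|cc}
channel & port vacant & port occupied\\ \hline
parking & $1.7$ & $0.85/H$\\
source & $1.3$ & at most $0.65/H$\\
destination & $1$ & $1/H$
\end{tabular}
\end{center}
In each case, the channel named in the proposition has a value $\rho^*\le0.01$ that is at least $1.1$ times the value of any other channel.

Within its AP, the marginal rate of that channel is at least $\rho^*/(1+\rho^*)>\rho^*/1.1$ at every feasible power. This exceeds the marginal rate of every other channel, so water-filling puts all the power there. At the other AP the wire would get a rate of at most $\rho^*/1.1<\log(1+\rho^*)$. The best reply is therefore unique and is the one claimed.
\end{IEEEproof}

\end{document}
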